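# Exact modal expansions for time-domain elastic scattering by metamaterial particles of general shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gao and Liu approximated the low-frequency part of the elastic wave scattered by a metamaterial ball of small radius $\delta$ by finitely many quasi-static modes. They left non-radial shapes open. We treat every Lipschitz shape and truncate neither the modes nor the incident wave. We show that the true subwavelength resonant frequencies are purely imaginary and are described by a positive operator-valued measure. For strictly star-shaped $C^2$ particles we also remove the frequency cutoff: once the pulse has passed, the full scattered field equals its modal expansion up to $O(\delta^N e^{-\kappa(t-t_+)/\delta})$ for every $N$. The order $1/\delta$ of this rate is optimal. For dissipative particles we remove the cutoff for every Lipschitz shape.

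## 1. The problem and previous results

Let $\mathsf C$ be the isotropic elasticity tensor with $\mu>0$ and $3\lambda+2\mu>0$. Write $e(v)$ for the symmetric gradient, $\sigma(v)=\mathsf Ce(v)$ and $Lv=\operatorname{div}\sigma(v)$. The wave speeds are $c_S=\sqrt\mu<c_P=\sqrt{\lambda+2\mu}$. Let $\mathbb B_\ell$ and $S_\ell$ be the ball and sphere of radius $\ell$ about $0$ in $\mathbb R^3$.

Let $B\subset\mathbb B_1$ be a Lipschitz domain with outer normal $\nu$, and let $D=\delta B$. Fix $\alpha\in\mathbb R$, $\beta\in\mathbb R\setminus\{0\}$, and a smooth pulse $f$ supported in $[0,T_f]$. For $y\notin\overline D$ and a unit vector $p$, consider

$$\partial_t^2u-\operatorname{div}\big[1_{\mathbb R^3\setminus D}\,\sigma(u)-1_D(\alpha+\beta\partial_t)\sigma(u)\big]=f(t)\,p\,\boldsymbol\delta_y. \tag{1}$$

In the Laplace variable $s=-i\omega$, the relative modulus of the particle is

$$c(s)=-\alpha-\beta s=-\alpha+i\beta\omega .$$

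This is the frequency-domain law of Chen, Gao and Liu [CGL]. The time-domain equation printed in [CGL] has the opposite sign of $\beta$. We cover both signs. In (1), the dissipative case is $\beta<0$.

**Previous results.** To my knowledge, the best time-domain result for this model is the main theorem of [CGL, §4]. It makes four restrictions:

- $B$ is a ball.
- $\beta>0$, and $\alpha$ is so large that the static resonances have $\operatorname{Im}\omega<0$.
- The forcing is replaced by its leading Taylor term, and finitely many modes are kept.
- Frequencies are cut off at $|\omega|=\rho$.

It states that the truncated field is $O(\delta^4\rho^{-M})$ before the pulse arrives. Afterwards it is a finite sum over the *static* resonances, up to $O(\delta^4\rho^{-M}/t)$. Section 6 comments on the power $\delta^4$. Non-radial shapes are left open in [CGL, §5], because the operators involved are neither compact nor self-adjoint.

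The scalar and Maxwell analogues [BMV, AMV] also use finitely many modes and a frequency cutoff. Elastic polariton resonances for general smooth shapes are studied in the frequency domain in [DLL]. Kachanovska and Savchuk [KS] prove a bound of the form $\delta^Ne^{-\kappa (t-t_+)/\delta}$, without cutoff, for a small star-shaped sound-soft acoustic obstacle. That problem has no subwavelength resonances and hence no modal term.

## 2. Results

### 2.1 The integral equation

The outgoing fundamental solution of $z^2-L$ is given by Stokes' formula, where $\hat x=x/|x|$:

$$G_z(x)=\frac1{4\pi|x|}\Big[\frac{\hat x\hat x^T}{c_P^2}e^{-z|x|/c_P}+\frac{I-\hat x\hat x^T}{c_S^2}e^{-z|x|/c_S}+(3\hat x\hat x^T-I)\int_{1/c_P}^{1/c_S}\vartheta e^{-z|x|\vartheta}d\vartheta\Big]. \tag{2}$$

Let $\mathcal H=\{e(v):v\in H^1(B;\mathbb C^3)\}$, with inner product $\langle\eta,\eta'\rangle=\int_B\mathsf C\eta:\overline{\eta'}$. By Korn's inequality this is a Hilbert space. For $\eta\in\mathcal H$ put

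$$\mathcal V_z\eta=-G_z*\operatorname{div}(1_B\mathsf C\eta),\qquad T(z)\eta=e(\mathcal V_z\eta)|_B,\qquad T_0=T(0).$$

Then $v=\mathcal V_z\eta$ lies in $H^1_{\rm loc}(\mathbb R^3)$, and for compactly supported $\psi\in H^1$,

$$\int_{\mathbb R^3}\big(z^2v\cdot\bar\psi+\sigma(v):e(\bar\psi)\big)=\langle\eta,e(\psi)\rangle. \tag{3}$$

**Lemma 1.** The function $T$ is entire, $T(\bar z)=T(z)^*$, and $T(z)-T_0$ is compact. There is $\theta>0$ with $\theta\le T_0\le1$. Moreover,

$$\|T(z)-T_0\|\le C|z|^2\quad(\operatorname{Re}z\ge-2),\qquad \operatorname{Re}\big(zT(z)\big)\ge0\quad(\operatorname{Re}z\ge0). \tag{4}$$

*Proof.* By (3),

$$\langle T_0\eta,\eta\rangle=\sup_\psi\frac{|\langle\eta,e(\psi)\rangle|^2}{\int_{\mathbb R^3}\sigma(\psi):e(\bar\psi)}\le\|\eta\|^2 .$$

Korn's inequality and Sobolev extension give a $\psi$ with $e(\psi)|_B=\eta$ and $\|\psi\|_{H^1}\le C\|\eta\|$. This proves the lower bound.

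The term of (2) linear in $z$ is the constant matrix $-z(2c_S^{-3}+c_P^{-3})I/12\pi$. Taylor's formula for the exponentials therefore gives

$$|\nabla^2(G_z-G_0)(x)|\le C|z|^2/|x|\qquad(|x|\le2),$$

uniformly when $\operatorname{Re}z$ is bounded below. So $T(z)-T_0$ is an entire Hilbert–Schmidt family with the stated bound.

For $\operatorname{Re}z>0$ we may take $\psi=v$ in (3). This gives

$$z\langle T(z)\eta,\eta\rangle=\bar z|z|^2\int|v|^2+z\int\sigma(v):e(\bar v).$$

The second part of (4) follows, by continuity when $\operatorname{Re}z=0$. The identity also shows that $T(z)$ is self-adjoint for $z>0$, whence $T(\bar z)=T(z)^*$. ∎

Define

$$m(s)=c(s)-1,\qquad A(s)=m(s)^{-1}+T(\delta s),\qquad Q(s)=m(s)\big(I+m(s)T(\delta s)\big)^{-1}.$$

Thus $Q=A^{-1}$ when $m\neq0$. We call $s$ a *resonance* if $I+m(s)T(\delta s)$ is not invertible.

Let $F(s)=\int f(t)e^{-st}dt$. Fix a receiver $x\notin\overline D$ and a unit vector $q$. Define entire $\mathcal H$-valued functions by

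$$b_y(s)(X)=\big[e(G_s(\cdot-y)p)\big](\delta X),\qquad b_x(s)(X)=\big[e(G_s(\cdot-x)q)\big](\delta X).$$

The transform of (1), with the radiation condition, is

$$\hat u=F\,G_s(\cdot-y)p+G_s*\operatorname{div}\big(m1_D\sigma(\hat u)\big).$$

For $\eta(X)=m\,e(\hat u)(\delta X)$ this reads $(I+mT(\delta s))\eta=mFb_y$. Hence the $q$-component at $x$ of the transformed scattered field is exactly

$$U(s)=-\delta^3F(s)\,\langle Q(s)b_y(s),b_x(\bar s)\rangle. \tag{5}$$

Fix $R\ge1$ such that, for $|s|\ge R$,

$$|m(s)|\ge4/\theta\qquad\text{and}\qquad\operatorname{Re}\big(-\beta s/m(s)\big)\ge1/2 .$$

Fix $\kappa_0\in(0,1]$ such that $\|T(z)-T_0\|\le\theta/4$ for $|z|\le\kappa_0$. Then

$$\|Q(s)\|\le2/\theta\qquad(R\le|s|\le\kappa_0/\delta). \tag{6}$$

Let $\Sigma_\delta$ be the set of resonances in $|s|\le\kappa_0/\delta$. The static resonances form the set

$$\Sigma_0=r(\operatorname{spec}T_0),\qquad r(\tau)=(\tau^{-1}-1-\alpha)/\beta .$$

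From now on $\delta\le\delta_0$, where $\delta_0>0$ depends only on $B,\lambda,\mu,\alpha,\beta$.

### 2.2 The exact modes

**Theorem A.** Let $B$ be Lipschitz, $\alpha\in\mathbb R$ and $\beta\ne0$.

1. The set $\Sigma_\delta$ is real, so the frequencies $\omega=is$ are purely imaginary. It lies in a $C\delta^2$-neighbourhood of $\Sigma_0$.

2. There is a positive operator-valued measure $E$ on $\Sigma_\delta$, with $E(\Sigma_\delta)=T_0^{-2}+O(\delta^2)$, such that
$$Q(s)-\frac1\beta\int\frac{dE(r)}{s-r}$$
extends holomorphically to $|s|<\kappa_0/\delta$.

3. Suppose $\partial B$ is $C^\infty$, and put $k_0=\mu/(2\lambda+4\mu)$. Then $\Sigma_\delta$ is countable and can accumulate only at $r(1)$, $r(\frac12)$ and $r(\frac12\pm k_0)$. For $r\in\Sigma_\delta$, the operator
$$\mathsf N_r=m(r)^{-2}+\delta\beta^{-1}T'(\delta r)$$
is positive definite. Choose a basis of each $\ker A(r)$ that is orthonormal for $\langle\mathsf N_r\cdot,\cdot\rangle$, and list the resulting pairs as $(r_j,\phi_j)$. Then
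$$E(\{r\})=\sum_{r_j=r}\langle\cdot,\phi_j\rangle\phi_j .$$
In particular, the $\phi_j$ form a frame of $\mathcal H$.

Define the *modal field* by

$$\mathcal M(t)=\frac1{2\pi i}\oint_{|s|=R}e^{st}U(s)\,ds .$$

We shall deduce from Theorem A that

$$\mathcal M(t)=-\frac{\delta^3}\beta\int_{\Sigma_\delta}e^{rt}F(r)\,\langle dE(r)\,b_y(r),b_x(r)\rangle, \tag{7}$$

an integral against a finite measure. For smooth $B$ it is the absolutely convergent series

$$\mathcal M(t)=-\frac{\delta^3}\beta\sum_jF(r_j)\,\langle b_y(r_j),\phi_j\rangle\,\langle\phi_j,b_x(r_j)\rangle\,e^{r_jt}. \tag{8}$$

The factor $\langle\phi_j,b_x(r_j)\rangle=\delta^{-2}q\cdot(\mathcal V_{\delta r_j}\phi_j)(x/\delta)$ is an exact outgoing mode evaluated at the receiver.

### 2.3 The time-domain expansion

For $R\le\rho\le\infty$, let $\mathcal C_\rho$ run up the imaginary axis from $-i\rho$ to $i\rho$, with $[-iR,iR]$ replaced by the right half of $|s|=R$. Put

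$$u_\rho(t)=\frac1{2\pi i}\int_{\mathcal C_\rho}e^{st}U(s)\,ds .$$

Under the hypothesis of [CGL] we have $\Sigma_0\subset(-\infty,0)$, and Theorem A allows the contour to be straightened. Then $u_\rho$ is the truncated inverse Fourier transform of the exact scattered field, and $u_\infty$ is its full inverse Fourier transform. For $\beta<0$ and every $\alpha$, $u_\infty$ is the scattered part of the causal solution of (1); see Section 4.

Set

$$t_-=\frac{|x|+|y|}{c_P},\qquad t_+=T_f+\frac{|x|+|y|}{c_S},\qquad d(t)=\operatorname{dist}\big(t,[t_-,t_+]\big).$$

The remainder is

$$\mathcal R_\rho(t)=\begin{cases}u_\rho(t),&t\le t_-,\\ u_\rho(t)-\mathcal M(t),&t\ge t_+.\end{cases}$$

Let $W=w(x)w(y)$, where $w(x)=\operatorname{dist}(x,D)^{-1}+\operatorname{dist}(x,D)^{-2}$.

**Theorem B (main theorem).** Let $\alpha\in\mathbb R$, $\beta\neq0$ and $N\ge1$. The following bounds hold for all $t\notin(t_-,t_+)$, with $C_N$ independent of $\delta,\rho,t,x,y,p,q$.

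(a) For every Lipschitz $B$ and $R\le\rho\le\kappa_0/\delta$,
$$|\mathcal R_\rho(t)|\le C_NW\,\frac{\delta^3\rho^{-N}}{1+d(t)} .$$

(b) For every Lipschitz $B$, if $\beta<0$, then $u_\infty$ is well defined and
$$|\mathcal R_\infty(t)|\le C_NW\,\delta^N(1+d(t))^{-N}.$$

(c) Suppose $\partial B$ is $C^2$ and $X\cdot\nu>0$ on $\partial B$. For either sign of $\beta$, $u_\infty$ is well defined and
$$|\mathcal R_\infty(t)|\le C_NW\,\delta^Ne^{-\kappa d(t)/\delta},$$
where $\kappa>0$ is independent of $\delta$ and $N$.

(d) If $B=\mathbb B_1$, $f\ge0$ and $f\not\equiv0$, then (c) is false for every $\kappa>c_P$.

Part (a) answers the question on non-radial shapes in [CGL]. With $\rho=\kappa_0/\delta$, its error is smaller than every power of $\delta$. Part (c) is new even for the ball. It removes all the truncations, and replaces an algebraic error by one that decays exponentially at a rate of optimal order.

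When $\beta>0$ and $B$ does not satisfy the hypothesis of (c), we prove only (a).

## 3. Proof of Theorem A

The mechanism is a definiteness condition of Virozub–Matsaev type [VM, LMM]. We give a direct proof.

**Part 1.** By (6), $\Sigma_\delta\subset\{|s|<R\}$. By (4) and Cauchy's estimate, $\|T'(z)\|\le C|z|$ for $|z|\le1$. Since $T$ is self-adjoint on the real axis,

$$\|\operatorname{Im}T(\delta s)\|\le C\delta^2|\operatorname{Im}s|\qquad(|s|\le2R).$$

Also $\operatorname{Im}(1/m)=\beta\operatorname{Im}s/|m|^2$. Hence, for small $\delta$,

$$\operatorname{Im}\big(A(s)/\beta\big)\ge\big(|m(s)|^{-2}-C\delta^2\big)\operatorname{Im}s\ge C^{-1}\operatorname{Im}s\qquad(|s|\le2R,\ \operatorname{Im}s>0).$$

At these points $A(s)$ is therefore invertible, and

$$\operatorname{Im}\big(\beta Q(s)\big)\le0,\qquad\|Q(s)\|\le C/\operatorname{Im}s. \tag{9}$$

Taking adjoints covers the lower half-plane, so $\Sigma_\delta$ is real. Next,

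$$I+m(s)T_0=-\beta T_0\big(s-r(T_0)\big)$$

has an inverse of norm at most $C/\operatorname{dist}(s,\Sigma_0)$. Together with (4), this proves part 1.

It also shows that $Q=Q_0+O(\delta^2)$ on compact subsets of $\mathbb C\setminus\Sigma_0$, where

$$Q_0(s)=T_0^{-1}+\beta^{-1}T_0^{-2}\big(s-r(T_0)\big)^{-1}. \tag{10}$$

**Part 2.** The Laurent decomposition on $R<|s|<2R$ gives $\beta Q=\Psi+\Phi$. Here $\Psi$ is holomorphic in $|s|<2R$, while $\Phi$ is holomorphic in $\mathbb C\setminus\Sigma_\delta$ and is $O(1/s)$ at infinity. By uniqueness of the decomposition, $\Psi(\bar s)=\Psi(s)^*$ and $\Phi(\bar s)=\Phi(s)^*$.

For $h\in\mathcal H$, the function $\operatorname{Im}\langle\Phi(s)h,h\rangle$ is harmonic in the upper half-plane. At points of $(-2R,2R)$ its upper limit is at most $0$, by (9) and the self-adjointness of $\Psi$ there. At the other real points, and at infinity, it tends to $0$. By the maximum principle it is nonpositive.

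The Nevanlinna representation now gives

$$\langle\Phi(s)h,h\rangle=\int\frac{dE_h(r)}{s-r}$$

for a unique finite positive measure $E_h$, supported in $\Sigma_\delta$. Polarization defines $E$. By (10),

$$E(\Sigma_\delta)=\frac1{2\pi i}\oint_{|s|=R}\beta Q\,ds=T_0^{-2}+O(\delta^2).$$

**Part 3.** Let $\mathbf S\varphi=-G_0*(\varphi\,dS)$ be the single layer potential on $\partial B$. Let $\mathbf K^*$ be the Neumann–Poincaré operator, so that $\sigma(\mathbf S\varphi)\nu|_-=(-\frac12+\mathbf K^*)\varphi$. We use the following theorem of Ando, Kang and Miyanishi [AKM]:

> For a smooth bounded domain in $\mathbb R^3$, the operator $\mathbf K^*((\mathbf K^*)^2-k_0^2)$ is compact on $H^{-1/2}(\partial B)^3$.

There is an orthogonal decomposition

$$\mathcal H=e(H_0^1(B))\oplus\{e(v):Lv=0\text{ in }B\}.$$

On the first summand $T_0=I$, by (3). The map $J\varphi=e(\mathbf S\varphi)|_B$ is a bounded surjection from $H^{-1/2}$ onto the second. If $Lv=0$ in $B$, then $-\operatorname{div}(1_B\sigma(v))=\sigma(v)\nu\,dS$. Therefore

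$$T_0J=J(\tfrac12-\mathbf K^*).$$

It follows that $(T_0-1)(T_0-\frac12)((T_0-\frac12)^2-k_0^2)$ is compact. So $I+m(s)T(\delta s)$ is Fredholm away from the four listed points. By the analytic Fredholm theorem, resonances are discrete away from those points. In particular, $E$ is atomic.

Let $r\in\Sigma_\delta$. Then $m(r)\ne0$ and $\mathsf N_r\ge C^{-1}$. We have

$$E(\{r\})=\operatorname*{w-lim}_{\varepsilon\downarrow0}\,i\varepsilon\beta Q(r+i\varepsilon),\qquad A(r+i\varepsilon)=A(r)+i\varepsilon\beta\mathsf N_r+O(\varepsilon^2).$$

Using (9), the identities $AQ=I$ and $QA=I$ give respectively

$$A(r)E(\{r\})=0,\qquad E(\{r\})\mathsf N_r\phi=\phi\quad(\phi\in\ker A(r)).$$

Thus $E(\{r\})h$ lies in $\ker A(r)$, and its coefficient along $\phi_j$ is $\langle\mathsf N_rE(\{r\})h,\phi_j\rangle=\langle h,\phi_j\rangle$. Finally,

$$\sum_j|\langle h,\phi_j\rangle|^2=\langle E(\Sigma_\delta)h,h\rangle\asymp\|h\|^2. \qquad∎$$

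**Proof of (7) and (8).** Expand the entire functions as $b_y(s)=\sum s^ng_n$ and $b_x(s)=\sum s^lh_l$. The measure in (7) is defined as

$$\sum_{n,l}r^{n+l}\langle dE(r)g_n,h_l\rangle .$$

This sum converges in total variation, because positivity bounds the variation of $\langle dE\,g,h\rangle$ by $C\|g\|\|h\|$. Termwise application of Cauchy's formula and part 2 gives (7).

For smooth $B$, Minkowski's inequality gives

$$\Big(\sum_j|\langle b_y(r_j),\phi_j\rangle|^2\Big)^{1/2}\le C\sum_nR^n\|g_n\|<\infty,$$

and likewise for $b_x$. This yields (8) and its absolute convergence. ∎

## 4. Proof of Theorem B(a)–(c)

By (2),

$$|\nabla G_s(x)|\le C(1+|s|)\big(|x|^{-1}+|x|^{-2}\big)\max_{j=P,S}e^{-|x|\operatorname{Re}s/c_j}.$$

Integration by parts gives $|F(s)|\le C_M(1+|s|)^{-M}\max(1,e^{-T_f\operatorname{Re}s})$ for every $M$. Also $\big||x-\delta X|-|x|\big|\le\delta$ for $X\in B$. Hence (5) implies, for every $M$,

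$$|e^{st}U(s)|\le C_MW\delta^3\,\|Q(s)\|\,(1+|s|)^{-M}e^{-d(t)|\operatorname{Re}s|} \tag{11}$$

in each of these two cases:

- $t\le t_-$ and $0\le\operatorname{Re}s\le1/\delta$;
- $t\ge t_+$ and $-1/\delta\le\operatorname{Re}s\le0$.

We deform the contour to the right in the first case and to the left in the second. Crossing the disc $|s|\le R$ to the left contributes exactly $\mathcal M(t)$. In both cases $\mathcal R_\rho(t)$ is the integral over the deformed contour.

**(a)** By (6), we may deform to a half of the circle $|s|=\rho$. On it,

$$\int e^{-d|\operatorname{Re}s|}\,|ds|\le\frac{C\rho}{1+\rho d}.$$

Now apply (11) with $M=N+1$.

**(b)** Let $\beta<0$. By (4) and the choice of $R$, we have $\operatorname{Re}(sA(s))\ge1/(2|\beta|)$ for $\operatorname{Re}s\ge0$, $|s|\ge R$. Thus $\|Q(s)\|\le2|\beta||s|$ there. So $u_\infty$ is well defined, and $\mathcal C_\infty$ can be moved to any line $\operatorname{Re}s=\gamma>R$. This is the Bromwich integral of the causal solution.

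For $|\operatorname{Re}s|\le1$ and $|s|\ge R$, (4) and Cauchy's estimate give $\|A'(s)\|\le C|s|^2$. By a Neumann series, there is $\varepsilon>0$, independent of $\delta$, such that

$$\|Q(s)\|\le C|s|\qquad\big(|\operatorname{Im}s|\ge R,\ |\operatorname{Re}s|\le\varepsilon|\operatorname{Im}s|^{-3}\big).$$

In the appropriate half-plane, take the two curves $|\operatorname{Re}s|=\varepsilon|\operatorname{Im}s|^{-3}$ that run from the circle $|s|=\kappa_0/\delta$ to $\pm i\infty$. Join them by the arc of that circle in the same half-plane. On this contour $|s|\ge\kappa_0/\delta$ and $|\operatorname{Re}s|\ge\varepsilon|s|^{-3}$, so

$$e^{-d|\operatorname{Re}s|}\le C_N|s|^{3N}(1+d)^{-N}.$$

Taking $M=4N+2$ in (11) proves (b).

**(c)** We use the following result, proved in Section 5.

**Proposition 2.** Under the hypothesis of (c), there is $\kappa\in(0,1]$ such that, for small $\delta$, the region $|\operatorname{Re}s|\le\kappa/\delta$, $|s|\ge R$ contains no resonance, and $\|Q(s)\|\le C|s|$ there.

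Move the contour to $\operatorname{Re}s=\pm\kappa/\delta$. On this line $|s|\ge\kappa/\delta$, so (11) with $M=N+2$ gives (c). ∎

## 5. The resonance-free strip

In this section $\partial B$ is $C^2$ and $X\cdot\nu>0$ on $\partial B$. Put $\Omega=\mathbb R^3\setminus\overline B$ and $\Omega_\ell=\Omega\cap\mathbb B_\ell$. We write $\|\cdot\|_O$ for the $L^2$ norm on a set or surface $O$, and

$$\|v\|_{1,k}=\|\nabla v\|_{\Omega_3}+k\|v\|_{\Omega_3}.$$

At scaled frequency $k$, the exterior acts on the particle through a form of size $O(k)$, whereas the modulus of the particle is of order $k/\delta$. The exterior is thus a small perturbation, whatever the sign of $\beta$. Lemmas 3–5 prove the $O(k)$ bound.

### 5.1 Outgoing fields

Let $k>0$ and $k_j=k/c_j$. We call $v$ *$k$-outgoing* if $v=G_{-ik}*g$ in $|X|>3$ for a distribution $g$ supported in $\overline{\mathbb B}_3$. In that region,

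$$v=v_P+v_S,\qquad v_P=\nabla\varphi,\quad\varphi=-k_P^{-2}\operatorname{div}v,\quad\operatorname{div}v_S=0 .$$

The function $\varphi$ and the components of $v_j$ are radiating Helmholtz solutions, with wavenumbers $k_P$ and $k_j$ respectively.

We use two classical facts about a radiating solution with wavenumber $k_j$; see [N, §2.6].

- It has an expansion $e^{ik_j|X|}\sum_{n\ge1}A_n(\hat X)|X|^{-n}$, which can be differentiated termwise.
- Its $L^2(S_\ell)$ norm is nonincreasing in $\ell$. Indeed, for the spherical Hankel functions, $\ell^2|h_n^{(1)}(\ell)|^2$ is a polynomial in $\ell^{-2}$ with positive coefficients.

Put $a_j=\lim_{\ell\to\infty}\|v_j\|_{S_\ell}^2$. The energy flux is

$$\operatorname{Im}\int_{S_\ell}\sigma(v)\hat X\cdot\bar v=k(c_Pa_P+c_Sa_S). \tag{12}$$

### 5.2 A Morawetz estimate

We use the multiplier method of Morawetz and Ludwig [ML]. See [CM] for its combination with Hankel monotonicity, and [CN] for related Lamé estimates.

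**Lemma 3.** There are $K,C$ with the following property. Let $k\ge K$, and let $v\in H^2_{\rm loc}(\overline\Omega)$ be $k$-outgoing, with $(L+k^2)v=h$ in $\Omega$. Then

$$\|v\|_{1,k}+\|\nabla v\|_{\partial B}\le CH,\qquad H:=\|h\|_\Omega+\|\nabla_{\tan}v\|_{\partial B}+k\|v\|_{\partial B}. \tag{13}$$

*Proof.* Note that $h$ is supported in $\overline{\mathbb B}_3$. Put $Y=\|\nabla v\|_{\partial B}+k\|v\|_{\Omega_6}$. Test the equation with $\psi^2\bar v$, where $\psi\in C_c^\infty(\mathbb B_6)$ equals $1$ on $\mathbb B_3$. With Korn's inequality this gives

$$\|v\|_{1,k}\le C(Y+H). \tag{14}$$

So it suffices to prove $Y\le CH$.

*Step 1: the multiplier identity.* Let $\Theta=X\cdot\nabla$ and

$$Z=2\operatorname{Re}\big[\sigma(v)(\Theta\bar v+\tfrac12\bar v)\big]+X\big(k^2|v|^2-\sigma(v):e(\bar v)\big),\qquad \mathcal I(\ell)=\int_{S_\ell}Z\cdot\hat X .$$

Differentiation gives

$$\operatorname{div}Z=2k^2|v|^2+2\operatorname{Re}\big[h\cdot(\Theta\bar v+\tfrac12\bar v)\big]. \tag{15}$$

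On $\partial B$ write $\nabla v=n\otimes\nu+\nabla_{\tan}v$. The part of $Z\cdot\nu$ that is quadratic in $n$ is

$$(X\cdot\nu)\big(\mu|n|^2+(\lambda+\mu)|n\cdot\nu|^2\big)\ge C^{-1}|n|^2 .$$

Integrating (15) over $\Omega_6$ and using (14), we obtain

$$C^{-1}Y^2\le \mathcal I(6)+CH(Y+H). \tag{16}$$

*Step 2: the term at infinity.* Let $\operatorname{osc}(\ell)$ denote any function of the form

$$\operatorname{Re}\big[e^{i(k_P-k_S)\ell}(\gamma_1\ell+\gamma_0)\big]+o(1)\qquad(\ell\to\infty),$$

with constants $\gamma_0,\gamma_1\in\mathbb C$. Since $k_P\ne k_S$, each such function tends to $0$ along some sequence $\ell\to\infty$. With $a=a_P+a_S$, we claim that

$$\mathcal I(\ell)=2k^2a\ell+\operatorname{osc}(\ell). \tag{17}$$

Introduce the Green form

$$[u,v]_\ell=\int_{S_\ell}\big(\sigma(u)\hat X\cdot\bar v-u\cdot\sigma(\bar v)\hat X\big).$$

Let $\tilde v$ be smooth on $\mathbb R^3$ and equal to $v$ for $|X|\ge4$. Put $\tilde h=(L+k^2)\tilde v$. Then

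$$(L+k^2)\Theta\tilde v=\Theta\tilde h+2\tilde h-2k^2\tilde v .$$

For $\ell>4$, apply Green's formula in $\mathbb B_\ell$ and integrate the term $\Theta\tilde h$ by parts. Comparing with (15) for $\tilde v$ gives

$$\operatorname{Re}[\Theta v,v]_\ell=-\int_{\mathbb B_\ell}\Big(2k^2|\tilde v|^2+2\operatorname{Re}\big[\tilde h\cdot(\Theta\bar{\tilde v}+\tfrac12\bar{\tilde v})\big]\Big)=-\mathcal I(\ell).$$

By the far-field expansions, the mixed $P$–$S$ terms on the left are $\operatorname{osc}(\ell)$.

For the diagonal terms, write

$$L=c_S^2\Delta+(c_P^2-c_S^2)\nabla\operatorname{div}=c_P^2\Delta+(c_P^2-c_S^2)\operatorname{curl}\operatorname{curl}.$$

The Green form of $\nabla\operatorname{div}$ vanishes on divergence-free fields, and that of $\operatorname{curl}\operatorname{curl}$ vanishes on curl-free fields. The operator $\Theta$ preserves both classes. With $\varrho=|X|$, it follows that

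$$[\Theta v_j,v_j]_\ell=c_j^2\int_{S_\ell}\big(\partial_\varrho\Theta v_j\cdot\bar v_j-\Theta v_j\cdot\partial_\varrho\bar v_j\big).$$

Now $\Theta v_j=(ik_j\varrho-1)v_j+O(\varrho^{-2})$, and the radial derivative of the error is also $O(\varrho^{-2})$. The integral $\int_{S_\ell}(\partial_\varrho v_j\cdot\bar v_j-v_j\cdot\partial_\varrho\bar v_j)$ is independent of $\ell$ and equals $2ik_ja_j$. Therefore

$$c_j^{-2}[\Theta v_j,v_j]_\ell=ik_j\|v_j\|_{S_\ell}^2+2ik_ja_j(ik_j\ell-1)+o(1).$$

So $\operatorname{Re}[\Theta v_j,v_j]_\ell=-2k^2a_j\ell+o(1)$, which proves (17).

*Step 3: the bound for $\mathcal I(6)$.* We have $v_P\cdot\bar v_S=\operatorname{div}(\varphi\bar v_S)$ and $\|v_j\|_{S_\varrho}^2\ge a_j$. Hence

$$\int_{6<|X|<\ell}|v|^2\ge a(\ell-6)-2\|\varphi\|_{S_6}\|v_S\|_{S_6}+\operatorname{osc}(\ell).$$

By (15), $\mathcal I(6)=\mathcal I(\ell)-2k^2\int_{6<|X|<\ell}|v|^2$. Insert (17), and let $\ell\to\infty$ along a sequence on which the total oscillating term tends to $0$. This gives

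$$\mathcal I(6)\le12k^2a+4k^2\|\varphi\|_{S_6}\|v_S\|_{S_6}. \tag{18}$$

By (12) and Green's formula,

$$k^2a\le Ck\big(\|\nabla v\|_{\partial B}\|v\|_{\partial B}+\|h\|_\Omega\|v\|_{\Omega_3}\big)\le CHY .$$

On $O=\{4<|X|<5\}$, interior elliptic estimates give $\|\nabla^nv\|_O\le Ck^n\|v\|_{\Omega_6}$ for $n=1,2$. By monotonicity of the spherical norms,

$$\|\varphi\|_{S_6}\le\|\varphi\|_O\le Ck^{-2}Y,\qquad\|v_S\|_{S_6}\le\|v_S\|_O\le Ck^{-1}Y .$$

Now (16) and (18) yield $Y^2\le CH(Y+H)+Ck^{-1}Y^2$. For large $k$ this implies $Y\le CH$. ∎

### 5.3 Complex frequencies

The passage from the real axis to a strip follows an idea of Vodev [V].

**Lemma 4.** There are $\kappa_1\in(0,1]$, $K$ and $C$ with the following property. Let $z=\xi-ik$ with $|\xi|\le\kappa_1$ and $k\ge K$. Let $v\in H^2_{\rm loc}(\overline\Omega)$ satisfy $(z^2-L)v=h$ in $\Omega$. Suppose $v=G_z*g_0$ for $|X|>2$, where $g_0$ is supported in $\overline B$. Then (13) holds.

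*Proof.* Put $z_0=-ik$. We first show that, for $g\in L^2$ supported in $\mathbb B_3$,

$$\|(G_{z_0}-G_z)*g\|_{1,k}\le C|\xi|\,\|g\|_{L^2}. \tag{19}$$

Let $\psi$ solve $\psi_{tt}=L\psi$ in $\mathbb R^3$ with $\psi(0)=0$ and $\psi_t(0)=g$. By Huygens' principle, which is visible in (2), $\psi$ vanishes in $\mathbb B_3$ for $t\ge6/c_S$. So in $\mathbb B_3$, for all $\zeta\in\mathbb C$,

$$G_\zeta*g=\int_0^{6/c_S}e^{-\zeta t}\psi\,dt,\qquad\zeta\,G_\zeta*g=\int_0^{6/c_S}e^{-\zeta t}\psi_t\,dt .$$

Energy conservation gives $\|G_\zeta*g\|_{1,k}\le C\|g\|_{L^2}$ for $|\zeta-z_0|\le2$ and $k\ge4$. Cauchy's estimate then gives (19).

Take $\chi\in C_c^\infty(\mathbb B_3)$ equal to $1$ near $\overline{\mathbb B}_2$, and put $g=[L,\chi]v$. Then $\|g\|_{L^2}\le C\|v\|_{1,k}$. Convolving the identity $(z^2-L)\big(\chi\,(G_z*g_0)\big)=g_0-g$ with $G_z$ shows that

$$G_z*g=(1-\chi)v .$$

Set $v_*=(G_{z_0}-G_z)*g$ and $\tilde v=v+(1-\chi)v_*$. Then $\tilde v=v$ near $\partial B$, and $\tilde v=G_{z_0}*g$ for $|X|>3$. Moreover,

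$$(z_0^2-L)\tilde v=h+(z_0^2-z^2)\big(1-(1-\chi)^2\big)v+[L,\chi]v_* .$$

By (19), the right side has $L^2$ norm at most $\|h\|_\Omega+C|\xi|\|v\|_{1,k}$. Apply Lemma 3 to $\tilde v$ and use (19) again:

$$\|v\|_{1,k}+\|\nabla v\|_{\partial B}\le CH+C|\xi|\,\|v\|_{1,k}.$$

For small $\kappa_1$ the last term is absorbed. ∎

**Lemma 5.** Let $z$ be as in Lemma 4, and let $v=\mathcal V_z\eta$ with $\eta\in\mathcal H$. Let $V\in H^1(\mathbb R^3)$ be a compactly supported extension of $v|_B$. Then

$$\mathfrak a(v,V):=\int_\Omega\big(z^2v\cdot\bar V+\sigma(v):e(\bar V)\big)\qquad\text{satisfies}\qquad|\mathfrak a(v,V)|\le Ck\|V\|_{H^1}^2 .$$

*Proof.* Normalize $\|V\|_{H^1}=1$. Let $V_1$ be the mollification of $V$ at scale $1/k$, and let $V_2=V-V_1$. Then

$$\|V_1\|_{H^2}+k\|V_1\|_{H^1}\le Ck,\qquad\|\nabla V_2\|_{L^2}+k\|V_2\|_{L^2}\le C .$$

Let $v_2$ minimize $\int_\Omega(\sigma(v_2):e(\bar v_2)+k^2|v_2|^2)$ subject to $v_2=V_2$ on $\partial B$. Then $Lv_2=k^2v_2$. Comparison with $V_2$ and Korn's inequality give $\|v_2\|_{1,k}\le C$.

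Take $\chi_1\in C_c^\infty(\mathbb B_2)$ equal to $1$ near $\overline B$, and put $v_1=v-\chi_1v_2$. Then $v_1=V_1$ on $\partial B$, and

$$h:=(z^2-L)v_1=(k^2-z^2)\chi_1v_2+[L,\chi_1]v_2,\qquad\|h\|_\Omega\le Ck .$$

Dirichlet regularity gives $v_1\in H^2_{\rm loc}(\overline\Omega)$. Lemma 4 and the trace theorem give $\|\nabla v_1\|_{\partial B}\le Ck$. Finally,

$$\mathfrak a(v,V)=\mathfrak a(\chi_1v_2,V)+\int_\Omega h\cdot\bar V-\int_{\partial B}\sigma(v_1)\nu\cdot\bar V,$$

and each term is $O(k)$. ∎

### 5.4 Proof of Proposition 2

Write $z=\delta s=\xi-ik$. Since $A(\bar s)=A(s)^*$, we may assume $k\ge0$. For $|s|\ge R$, the operator $A(s)$ is a compact perturbation of the invertible operator $m^{-1}+T_0$. It is therefore Fredholm of index zero.

*High frequencies: $k\ge K$ and $|\xi|\le\kappa_1$.* Suppose $A(s)\eta=h$, and let $v=\mathcal V_z\eta$. Then $\eta=m(h-e(v))$. In (3), take for $\psi$ an extension $V$ of $v|_B$ with $\|V\|_{H^1}\le C\|v\|_{H^1(B)}$. With unlabelled norms taken in $\mathcal H$, we get

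$$z^2\|v\|_B^2+c(s)\|e(v)\|^2=m\langle h,e(v)\rangle-\mathfrak a(v,V).$$

Uniformly in $\delta\le1$,

$$z^2=-k^2\big(1+O(1/k)\big),\qquad c(s)=i\beta k\delta^{-1}\big(1+O(1/k)\big).$$

For large $k$ these two complex numbers are nearly perpendicular. Lemma 5 and Korn's inequality therefore give

$$\tfrac12\big(k^2\|v\|_B^2+|c|\,\|e(v)\|^2\big)\le|m|\,\|h\|\,\|e(v)\|+Ck\big(\|v\|_B^2+\|e(v)\|^2\big).$$

Enlarge $K$, independently of $\delta$, and decrease $\delta_0$, so that $Ck\le\frac14\min(k^2,|c|)$. Then $\|e(v)\|\le C\|h\|$, and so $\|\eta\|\le C|s|\|h\|$. Since the index is zero, $A(s)$ is invertible and $\|Q(s)\|\le C|s|$.

*Bounded frequencies: $k\le K$.* We first show that $T(-ik)$ is invertible for every $k\ge0$. This is known for $k=0$. For $k>0$ it suffices to prove injectivity, because $T(-ik)-T_0$ is compact.

Suppose $T(-ik)\eta=0$, and let $v=\mathcal V_{-ik}\eta$. Since $\langle\eta,e(v)\rangle=0$, (3) shows that the flux (12) vanishes. By Rellich's lemma and analyticity, $v=0$ in the connected set $\Omega$. In $B$, the field $v$ is a rigid motion with zero trace, so it vanishes there too. Now (3) gives $\eta=0$.

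By compactness there is $\kappa\in(0,\kappa_1]$ such that $\|T(z)^{-1}\|\le C$ for $|\xi|\le\kappa$ and $0\le k\le K$. If also $|z|\ge\kappa_0$, then $m(s)^{-1}=O(\delta)$, so $\|Q(s)\|\le C$ for small $\delta$. The remaining region $R\le|s|\le\kappa_0/\delta$ is covered by (6). ∎

## 6. Sharpness and the static limit

### Proof of Theorem B(d)

Let $B=\mathbb B_1$, $|x|=1$ and $q=x$. Integrate over the sources $y\in S_1$ with $p=y$, and mark the integrated quantities by a tilde. Put

$$\mathrm i_1(\zeta)=(\sinh\zeta/\zeta)',\qquad\mathrm k_1(\zeta)=e^{-\zeta}(1+\zeta)/\zeta^2,\qquad a=s/c_P .$$

The integrated source is $-F(s)\nabla1_{\mathbb B_1}$. In $|X|<1$ it produces the radial incident field

$$F(s)\,c_P^{-2}\,a\,\mathrm k_1(a)\,\mathrm i_1(a|X|)\,\hat X .$$

The scattered field is a multiple of $\mathrm k_1(a|X|)\hat X$. The field in $D$ is a multiple of $\mathrm i_1(a|X|/\sqrt c)\hat X$. Let $\mathcal Dg(\zeta)=(\lambda+2\mu)\zeta g'(\zeta)+2\lambda g(\zeta)$. Matching displacement and traction at $|X|=\delta$ gives, with $\zeta=\delta a$,

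$$\tilde U(s)=-\frac{F(s)\,a\,\mathrm k_1(a)^2}{c_P^2}\cdot\frac{\mathrm i_1(\zeta)-\Lambda^{-1}\mathcal D\mathrm i_1(\zeta)}{\mathrm k_1(\zeta)-\Lambda^{-1}\mathcal D\mathrm k_1(\zeta)},\qquad\Lambda=c(s)\,\frac{\mathcal D\mathrm i_1}{\mathrm i_1}\Big(\frac\zeta{\sqrt{c(s)}}\Big).$$

The function $\mathcal D\mathrm i_1/\mathrm i_1$ is even and equals $3\lambda+2\mu$ at $0$. So $\tilde U$ is meromorphic in $|s|>R$, and $\Lambda^{-1}=O(\delta)$ for $\zeta$ near $-1$.

At $\zeta=-1$, the function $\mathrm k_1$ has a simple zero and $\mathrm i_1$ does not vanish. By Rouché's theorem, the denominator has exactly one zero $\zeta_\delta$ near $-1$, and $\zeta_\delta\to-1$. This zero is real, by conjugation symmetry. Since $F>0$ on $\mathbb R$, the function $\tilde U$ has a pole at

$$s_\delta=c_P\zeta_\delta/\delta=-(c_P+o(1))/\delta .$$

Suppose (c) held with some $\kappa>c_P$. By Proposition 2 and Fourier inversion, $\tilde U(s)=\int e^{-st}\tilde u_\infty(t)\,dt$ on $\operatorname{Re}s=2R$. The transform of $\tilde u_\infty-1_{t\ge t_+}\tilde{\mathcal M}$ would be holomorphic in $|\operatorname{Re}s|<\kappa/\delta$. The transform of $1_{t\ge t_+}\tilde{\mathcal M}$ extends holomorphically to $|s|>R$. So $\tilde U$ would have no pole at $s_\delta$ for small $\delta$, a contradiction. ∎

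### The static limit

The exact expansion contains an expansion over the static resonances, of the kind considered in [CGL]. Fix $x,y\ne0$. Let $b_x^0,b_y^0$ be the constant strains obtained by setting $\delta=0$ in $b_x,b_y$. Let $P$ be the spectral measure of $T_0$, and put

$$\mathcal M_0(t)=-\frac1\beta\int\frac{e^{r(\tau)t}F(r(\tau))}{\tau^2}\,\big\langle dP(\tau)\,b_y^0(r(\tau)),\,b_x^0(r(\tau))\big\rangle .$$

**Corollary 6.** Let $B$ be Lipschitz and $\gamma>\max\Sigma_0$. For small $\delta$ and all $t\ge0$,

$$|\mathcal M(t)-\delta^3\mathcal M_0(t)|\le C\delta^4e^{\gamma t},$$

where $C$ may depend on $x,y,\gamma$. If $B=-B$, then $\delta^4$ can be replaced by $\delta^5$.

*Proof.* Compute $\mathcal M$ on a fixed rectangle that surrounds $\Sigma_0$ and lies in $\operatorname{Re}s\le\gamma$. On it, $Q=Q_0+O(\delta^2)$ and $b=b^0+\delta b^1+O(\delta^2)$, where $b^1$ is linear in $X$. By (10), the leading term is $\delta^3\mathcal M_0$. If $B=-B$, then $Q_0$ preserves parity, so the terms containing exactly one $b^1$ vanish. ∎

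For the ball, spherical and trace-free constant strains are eigenvectors of $T_0$. The respective eigenvalues are Eshelby's numbers [E],

$$\frac{3\lambda+2\mu}{3(\lambda+2\mu)}\qquad\text{and}\qquad\frac{2(3\lambda+8\mu)}{15(\lambda+2\mu)} .$$

So in the setting of [CGL], two explicit exponentials describe the untruncated field for $t\ge t_+$, up to $O(\delta^5e^{\gamma t})$ with $\gamma<0$.

**Remark on the power of $\delta$ at fixed cutoff.** The factor $\delta^3$ in Theorem B(a) cannot be improved. Assume $\Sigma_0\subset(-\infty,0)$ and fix $\rho$. As $\delta\to0$,

$$\delta^{-3}u_\rho(t)\to\frac1{2\pi i}\int_{-i\rho}^{i\rho}e^{st}U_0(s)\,ds,\qquad U_0(s)=-F(s)\langle Q_0(s)b_y^0(s),b_x^0(\bar s)\rangle .$$

The limit is entire in $t$, so it vanishes on a half-line only if $U_0\equiv0$. Take $f\not\equiv0$, $x=y$ and $p=q=\hat y$. For large real $s$ we have $Q_0(s)>0$ and $\operatorname{tr}b_y^0(s)\ne0$, so $U_0\not\equiv0$. Thus the bound $O(\delta^4\rho^{-M})$ stated in [CGL] does not hold for the exact field at fixed $\rho$. Theorem B(a) gives that bound, and every higher power of $\delta$, once $\delta^{-\varepsilon}\le\rho\le\kappa_0/\delta$ for some fixed $\varepsilon>0$.
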